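\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}

\title{A direct construction of hyperbolic cone structures from Sol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozai proved that the singular Sol structure on a pseudo-Anosov mapping torus is a rescaled limit of hyperbolic cone structures, provided that the invariant foliations are orientable and the monodromy fixes no nonzero first cohomology class of the closed surface. We give a short proof. The holonomy comes from the implicit function theorem, with the cone angles prescribed in advance, and one formula for the developing map yields both the collapse and the Sol limit. The argument also shows that orientability of the foliations is not needed.
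\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type and negative Euler characteristic, and let $\phi:S\to S$ be a pseudo-Anosov homeomorphism, preserving orientation as usual, with dilatation $\lambda>1$. Filling in the punctures gives a closed surface $\bar S$ of genus $g$. Let $\sigma=\{\sigma_1,\dots,\sigma_n\}\subset\bar S$ consist of the punctures and the singular points of the invariant foliations. The transverse measures provide local coordinates $(x,y)$ on $\bar S\setminus\sigma$ in which $\phi$ stretches $x$ and shrinks $y$ by the factor $\lambda$. We write $A$ for the area of the flat metric $dx^2+dy^2$ and $\theta_j$ for its cone angle at $\sigma_j$. The mapping torus
\[
M_\phi=(\bar S\times\R)\,/\,(p,z)\sim(\phi(p),z+\log\lambda)
\]
carries the Sol metric $e^{-2z}dx^2+e^{2z}dy^2+dz^2$ away from the link $\Sigma$ traced out by $\sigma$.

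For the punctured torus, Hodgson \cite{hodgson} studied deformations of the transversely hyperbolic foliation obtained by projecting Sol to a hyperbolic plane, and Heusener, Porti and Su\'arez \cite{hps} regenerated hyperbolic cone structures from the Sol structure. Kozai \cite{kozai} treated general surfaces. We give a new proof of his main theorem, in the following form.

\begin{mainthm}
Suppose that the invariant foliations of $\phi$ are orientable and that $1$ is not an eigenvalue of $\phi^*:H^1(\bar S)\to H^1(\bar S)$. Choose positive weights $c_j$ for the points $\sigma_j$, constant on $\phi$-orbits and with sum $A$, for instance $c_j=A/n$. Then $M_\phi$ has a family of hyperbolic cone structures, defined for small $t>0$ and smooth off $\Sigma$, with the decreasing cone angles $\theta_j-2c_jt$ along $\Sigma$. As $t\to0$ they degenerate to a transversely hyperbolic foliation, and after rescaling they converge, as projective structures, to the singular Sol structure.
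\end{mainthm}

The proof in \cite{kozai} computes the twisted cohomology at a metabelian representation. It then shows that the representation variety is smooth there, using Poincar\'e duality and the theory of formal deformations from \cite{hps2,hp}; the same method is applied to $\SL(n,\C)$ in \cite{kozai2}. The geometry is recovered in two stages through Danciger's half-pipe structures \cite{danciger}, and a further argument keeps the meridians elliptic.

None of these tools is used below. We write matrices in coordinates in which $\SL(2,\C)$ contracts to the complex Heisenberg group, and we make the meridians rotations from the start. In the limit, the equations for a representation become two eigenvector equations and a linear equation, and the implicit function theorem applies. We then write down developing maps that depend on an auxiliary height $\eta$. The cone manifold does not depend on $\eta$. Keeping $\eta$ fixed exhibits the foliation, and taking $\eta=t^{-1/2}$ exhibits Sol. The one nonelementary fact we quote is that pseudo-Anosov maps are mixing.

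Several ideas are borrowed. Deforming the metabelian representation of one foliation in the direction of the other, and reading the total change of angle from their intersection number, both come from \cite{kozai}. For Sol as a projective limit of hyperbolic geometry, see also \cite{cdw}. Adding a parameter and then removing it with a conserved quantity is a familiar device for continuing periodic orbits of Hamiltonian systems \cite{continuation}. Our patching argument is modeled on proofs of the Ehresmann--Thurston principle (see \cite{goldman}), and our isotopy is Moser's trick \cite{moser}.

\subsection{Outline}
Section \ref{sec:background} fixes the geometric models, and Section \ref{sec:metabelian} collects the linear algebra of the monodromy. The representations are constructed in Section \ref{sec:deformation} and the developing maps in Section \ref{sec:structures}. Section \ref{sec:locus} identifies the cone singularities and completes the proof. Section \ref{sec:discussion} removes the orientability hypothesis.

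\section{Background}\label{sec:background}

\subsection{Geometric structures}
Put $N=M_\phi\setminus\Sigma$ and $\Gamma=\pi_1(N)$. A hyperbolic or projective structure on $N$ is given by a developing map, that is, a local diffeomorphism from $\tilde N$ to $\HH^3$ or $\R P^3$ that is equivariant under a holonomy representation of $\Gamma$. Structures are considered up to the action of the structure group and isotopy of $N$. Maps are said to converge if they converge smoothly on compact sets.

A family of hyperbolic structures \emph{degenerates to a transversely hyperbolic foliation} if it has developing maps that converge to a submersion onto a hyperbolic plane, with convergent holonomy. To \emph{rescale} a hyperbolic structure is to compose a developing map into $\HH^3\subset\R P^3$ with a projective transformation.

\subsection{Hyperbolic geometry}
We identify $[x_1,x_2,x_3,x_4]\in\R P^3$ with the Hermitian matrix
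\[
X=\begin{bmatrix}x_1+x_2&x_3+ix_4\\x_3-ix_4&x_1-x_2\end{bmatrix},
\]
taken up to scale. The definite matrices form $\HH^3$, and $K\in\GL(2,\C)$ acts by $X\mapsto KXK^*$. At the identity matrix the metric is $dx_2^2+dx_3^2+dx_4^2$. The point $(0,H)$ of the upper half-space $\C\times\R_{>0}$ corresponds to $\diag(H,H^{-1})$. Cylindrical coordinates $(R,\Theta,Z)$ about this vertical axis are given by
\[
X=\begin{bmatrix}e^Z\cosh R&e^{i\Theta}\sinh R\\e^{-i\Theta}\sinh R&e^{-Z}\cosh R\end{bmatrix}.
\]
Take the universal cover of $\{R>0\}$, and divide by a lattice of translations of $(\Theta,Z)$ that has $(\theta,0)$ as a basis vector. We call the quotient a \emph{model tube} of angle $\theta$. Completing it adds a closed geodesic with cone angle $\theta$.

\subsection{Sol geometry}\label{sec:sol}
The local coordinates, chosen with $dx\wedge dy>0$, continue to functions $x,y,z$ on $\tilde N$. The Sol structure is the projective structure with developing map
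\[
D_\Sol=[\cosh z,\ \sinh z,\ e^{-z}x,\ e^zy].
\]
(Our $z$ is the negative of the one in \cite{kozai}.) Each $\gamma\in\Gamma$ acts by
\[
(x,y,z)\mapsto\bigl(\chi(\gamma)x+a(\gamma),\ \chi(\gamma)^{-1}y+b(\gamma),\ z+\log|\chi(\gamma)|\bigr),
\]
where $\chi:\Gamma\to\R^*$ is a homomorphism.

Surround the components of $\Sigma$ by thin disjoint tubes, with their cores removed. On a component of the preimage of a tube in $\tilde N$, the pair $(x,y)$ tends to a constant at the core. Subtracting this constant gives \emph{centered coordinates} $(\hat x,\hat y)$, and we put
\[
re^{i\vartheta}=e^{-z}\hat x+ie^z\hat y.
\]
We may take the lifted tube to be $\{(r,\vartheta,z)\in(0,r_0]\times\R^2\}$. Its stabilizer $\Z^2$ preserves $r$ and acts on $(\vartheta,z)$ as a lattice of translations. A positive meridian around $\sigma_j$ translates by $(\theta_j,0)$.

\section{The metabelian representation}\label{sec:metabelian}

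Until Section \ref{sec:discussion} we assume the hypotheses of Theorem \ref{thm:main}. Then $dx$ and $dy$ are closed forms on $\bar S$, with $\phi^*dx=\mu\,dx$ and $\phi^*dy=\mu^{-1}dy$ for some $\mu=\pm\lambda$. The representation we deform is
\[
\rho_0(\gamma)=\begin{bmatrix}\chi(\gamma)&a(\gamma)\\0&1\end{bmatrix}.
\]

To present $\Gamma$, remove a small open disk from $\bar S\setminus\sigma$ and put the base point on its boundary. The fundamental group $F$ of what remains is free on standard generators $\gamma_1,\dots,\gamma_{2g},\delta_1,\dots,\delta_n$. Here $\gamma_i\cdot\gamma_{g+i}=1$, the loop $\delta_j$ goes positively around $\sigma_j$, and the boundary of the disk is
\[
w=[\gamma_1,\gamma_{g+1}]\cdots[\gamma_g,\gamma_{2g}]\,(\delta_1\cdots\delta_n)^{-1}.
\]
The map $\phi$ is isotopic relative to $\sigma$ to one that fixes the disk pointwise. This gives an automorphism $f$ of $F$ with
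\[
f(w)=w,\qquad f(\delta_j)=u_j\delta_{k_j}u_j^{-1},
\]
where $u_j\in F$ and $\phi(\sigma_j)=\sigma_{k_j}$, and
\[
\Gamma=\langle F,\tau\mid w=1,\ \tau\gamma\tau^{-1}=f(\gamma)\text{ for }\gamma\in F\rangle .
\]
We have $\chi(F)=1$ and $\chi(\tau)=\mu$. After adding constants to $x$ and $y$, we may assume that $a(\tau)=b(\tau)=0$.

Each $\delta_j$ preserves exactly one lifted tube $\tilde U_j$. Let $(a_j,b_j)$ be the value of $(x,y)$ at its core, and put
\[
\ba=(a(\gamma_1),\dots,a(\gamma_{2g}),a_1,\dots,a_n),\quad
\bb=(b(\gamma_1),\dots,b(\gamma_{2g}),b_1,\dots,b_n).
\]
For $\bx\in\C^{2g+n}$, let $\bx(\cdot):F\to\C$ be the homomorphism sending $\gamma_i$ to $x_i$ and $\delta_j$ to $0$. Define a linear map and a bilinear form on $\C^{2g+n}$ by
\begin{gather*}
(L\bx)_i=\bx(f(\gamma_i))\quad(i\le2g),\qquad (L\bx)_{2g+j}=\bx(u_j)+x_{2g+k_j},\\
\langle\bx,\by\rangle=\sum_{i=1}^g(x_iy_{g+i}-x_{g+i}y_i).
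\end{gather*}
The following facts are classical; compare \cite[Theorem 5.3]{mcmullen}.

\begin{lem}\label{lem:linear}
We have $L\ba=\mu\ba$, $L\bb=\mu^{-1}\bb$ and $\langle\ba,\bb\rangle=A$. The eigenvalues $\mu$ and $\mu^{-1}$ of $L$ are algebraically simple.
\end{lem}

\begin{proof}
The first two equations follow from $\tau\gamma_i\tau^{-1}=f(\gamma_i)$ and $\tau\tilde U_j=u_j\tilde U_{k_j}$. The third is Riemann's bilinear relation for $\int dx\wedge dy$.

The matrix $L$ is block triangular, and its diagonal blocks are $\phi^*$ and a permutation matrix. So it suffices to prove simplicity for $\phi^*$. Represent any two cohomology classes by closed forms $\alpha=\alpha_1dx+\alpha_2dy$ and $\beta=\beta_1dx+\beta_2dy$ that vanish near $\sigma$. The map $\phi$ is mixing for the area measure \cite[Expos\'e 10]{flp}, so
\[
\mu^{-m}\!\int(\phi^m)^*\alpha\wedge\beta
=\int(\alpha_1\circ\phi^m)\beta_2-\mu^{-2m}\!\int(\alpha_2\circ\phi^m)\beta_1
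\longrightarrow\frac1A\int\alpha_1\int\beta_2 .
\]
Thus the powers of $\mu^{-1}\phi^*$ converge to an operator of rank one, and $\mu$ is simple. For $\mu^{-1}$, apply the same argument to $\phi^{-1}$.
\end{proof}

\section{Deformation of the representation}\label{sec:deformation}

Let $t$ be a small real parameter, and put
\[
\kappa=-it,\qquad B(x,y)=\begin{bmatrix}1&x\\\kappa y&1\end{bmatrix},\qquad
\Delta(s)=\begin{bmatrix}s&0\\0&1\end{bmatrix}.
\]
Consider matrices that depend smoothly on $t$, and possibly on a point of $\tilde N$, and are upper triangular at $t=0$. They form a ring $\mathcal R$, and we write $\equiv$ for congruence modulo the ideal $t\mathcal R$. So congruent matrices differ by $O(t)$, and their lower left entries differ by $O(t^2)$. We have
\begin{equation}\label{eqn:B}
\begin{aligned}
B(x,y)B(x',y')&\equiv B(x+x',y+y'),\\
\Delta(s)B(x,y)\Delta(s)^{-1}&=B(sx,s^{-1}y).
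\end{aligned}
\end{equation}

\begin{thm}\label{thm:reps}
There are representations $\rho_t:\Gamma\to\GL(2,\C)$ and matrices $P_j\equiv B(a_j,b_j)$, analytic in $t$ near $0$, such that
\begin{enumerate}
\item[(i)] $\rho_t(\gamma)\equiv B(a(\gamma),b(\gamma))\,\Delta(\chi(\gamma))$ for all $\gamma\in\Gamma$;
\item[(ii)] $\rho_t(\delta_j)=P_j\diag(e^{\kappa c_j},e^{-\kappa c_j})P_j^{-1}$ for all $j$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Coordinates.} In this proof $\kappa$ may be any small complex number. Put
\[
G(x,y,h)=\begin{bmatrix}1&x\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\\kappa y&1\end{bmatrix}
\begin{bmatrix}e^{\kappa h}&0\\0&e^{-\kappa h}\end{bmatrix}
=\begin{bmatrix}(1+\kappa xy)e^{\kappa h}&xe^{-\kappa h}\\\kappa ye^{\kappa h}&e^{-\kappa h}\end{bmatrix}.
\]
Suppose that $(m_{kl})\in\SL(2,\C)$ depends holomorphically on $\kappa$ and other variables, and is upper unitriangular at $\kappa=0$. Then it equals $G(x,y,h)$, where the \emph{coordinates}
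\[
x=m_{12}/m_{22},\qquad y=m_{21}m_{22}/\kappa,\qquad h=-(\log m_{22})/\kappa
\]
are holomorphic across $\kappa=0$. At $\kappa=0$ they equal $m_{12}$, $\partial_\kappa m_{21}$ and $-\partial_\kappa m_{22}$. By the product rule, the coordinates of a product are given there by the Heisenberg law
\begin{equation}\label{eqn:heis}
(x,y,h)(x',y',h')=(x+x',\ y+y',\ h+h'-x'y).
\end{equation}
The commutator of these two elements is $(0,0,xy'-x'y)$.

\emph{The action of $f$.} For $v=(\bx,\by,\bh)\in V=\C^{2g+n}\times\C^{2g+n}\times\C^{2g}$, put $P_j=G(x_{2g+j},y_{2g+j},0)$ and define a representation of the free group $F$ by
\begin{equation}\label{eqn:ansatz}
\rho_v(\gamma_i)=G(x_i,y_i,h_i),\qquad \rho_v(\delta_j)=P_j\,G(0,0,c_j)\,P_j^{-1}.
\end{equation}
Let $\Phi_\kappa(v)\in V$ list the three coordinates of each $\rho_v(f(\gamma_i))$ and the first two coordinates of each $\rho_v(u_j)P_{k_j}$. Since diagonal matrices commute and $c_{k_j}=c_j$,
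\begin{equation}\label{eqn:actions}
\rho_{\Phi_\kappa(v)}=\rho_v\circ f,\qquad
\rho_{(s\bx,s^{-1}\by,\bh)}=\Delta(s)\rho_v\Delta(s)^{-1}.
\end{equation}
Let $W_\kappa(v)$ be the third coordinate of $\rho_v(w)$. Because $f(w)=w$, it is conserved:
\begin{equation}\label{eqn:conserved}
W_\kappa(\Phi_\kappa(v))=W_\kappa(v)=W_\kappa(s\bx,s^{-1}\by,\bh).
\end{equation}
Both $\Phi_\kappa(v)$ and $W_\kappa(v)$ are holomorphic in $(\kappa,v)$ near $\{0\}\times V$. By \eqref{eqn:heis},
\begin{equation}\label{eqn:limit}
\Phi_0(v)=\bigl(L\bx,\ L\by,\ \phi^*\bh+q(\bx,\by)\bigr),\qquad W_0(v)=\langle\bx,\by\rangle-A
\end{equation}
for some polynomial map $q$. Here we have used $\sum c_j=A$.

\emph{The implicit function theorem.} Consider the square system
\[
\Phi_\kappa(v)=(s\bx,s'\by,\bh),\qquad W_\kappa(v)=0,\qquad\langle\bx,\bb\rangle=A
\]
in the unknowns $(v,s,s')$. At $\kappa=0$ it has the solution
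\[
v=\bigl(\ba,\ \bb,\ (I-\phi^*)^{-1}q(\ba,\bb)\bigr),\qquad s=\mu,\qquad s'=\mu^{-1}.
\]
A vector in the kernel of the linearization at this solution satisfies
\[
(L-\mu)\dot\bx=\dot s\,\ba,\qquad (L-\mu^{-1})\dot\by=\dot s'\,\bb,\qquad
\langle\dot\bx,\bb\rangle=\langle\ba,\dot\by\rangle=0.
\]
The eigenvalues are simple, so $\dot s=\dot s'=0$, $\dot\bx\in\C\ba$ and $\dot\by\in\C\bb$. As $\langle\ba,\bb\rangle\neq0$, we get $\dot\bx=\dot\by=0$. The remaining equation is $(\phi^*-I)\dot\bh=0$, so $\dot\bh=0$. Hence the solution continues holomorphically to small $\kappa$.

\emph{The relations.} Along this solution, consider the function $\zeta\mapsto W_\kappa(\bx,\zeta\by,\bh)$. It equals $(\zeta-1)A$ at $\kappa=0$, so for small $\kappa$ it has only one zero near $1$. It vanishes at $1$, and it vanishes at $ss'$ because \eqref{eqn:conserved} gives
\[
W_\kappa(\bx,ss'\by,\bh)=W_\kappa(s\bx,s'\by,\bh)=W_\kappa(\Phi_\kappa(v))=0.
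\]
Therefore $ss'=1$, and $\rho_v\circ f=\Delta(s)\rho_v\Delta(s)^{-1}$ by \eqref{eqn:actions}. In particular $\rho_v(w)$ commutes with $\Delta(s)$, and so is diagonal, since $s\ne1$. Its third coordinate is $0$, so $\rho_v(w)=I$.

Thus $\rho_v$ and $\tau\mapsto\Delta(s)$ define a representation $\rho_t$ of $\Gamma$ that satisfies (ii). Since $G(x,y,h)\equiv B(x,y)$, we have $P_j\equiv B(a_j,b_j)$, and (i) holds on the generators. By \eqref{eqn:B} it holds on all of $\Gamma$.
\end{proof}

\section{Singular hyperbolic structures}\label{sec:structures}

For each component of $\Sigma$, fix one of the lifted tubes $\tilde U_j$ belonging to it.

\begin{lem}\label{lem:K}
There are maps $K_t:\tilde N\to\GL(2,\C)$, smooth in $(t,p)$ for $t$ near $0$, such that
\begin{equation}\label{eqn:K}
K_t(\gamma p)=\rho_t(\gamma)K_t(p)\Delta(\chi(\gamma))^{-1},\qquad K_t\equiv B(x,y).
\end{equation}
After shrinking the tubes, we have $K_t=P_je^{\kappa\Lambda}B(\hat x,\hat y)$ on $\tilde U_j$. Here $\Lambda$ is a diagonal matrix, and for some smooth complex-valued function $\nu_j$,
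\[
\ell:=\Lambda_{11}-\Lambda_{22}=2c_j\vartheta/\theta_j+\nu_j(t)z.
\]
\end{lem}

\begin{proof}
Every $\gamma$ in the stabilizer $\Z^2$ of $\tilde U_j$ commutes with $\delta_j$. By Theorem \ref{thm:reps}(ii), the matrix $P_j^{-1}\rho_t(\gamma)P_j$ is therefore diagonal for small $t\neq0$, and by continuity for $t=0$. By (i) it equals $\Delta(\chi(\gamma))$ at $t=0$. Taking logarithms, we can write
\[
P_j^{-1}\rho_t(\gamma)P_j=e^{\kappa\Lambda(\gamma)}\Delta(\chi(\gamma)),
\]
where $\Lambda$ is diagonal, additive in $\gamma$ and smooth in $t$, and $\Lambda(\delta_j)=\diag(c_j,-c_j)$. Extend $\Lambda$ linearly from the lattice $\Z^2$ to the $(\vartheta,z)$-plane. By \eqref{eqn:B}, the map $P_je^{\kappa\Lambda}B(\hat x,\hat y)$ satisfies \eqref{eqn:K} on $\tilde U_j$ for $\gamma\in\Z^2$.

Cover the rest of $N$ by finitely many balls that miss some smaller tubes, and use the map $B(x,y)$ on one lift of each ball. Extend all these local maps by the first rule in \eqref{eqn:K}. By (i) and \eqref{eqn:B}, the extensions are still congruent to $B(x,y)$. Both conditions in \eqref{eqn:K} survive averaging with a partition of unity on $N$, and we let $K_t$ be the average. It is invertible over the smaller tubes by its formula. For small $t$ it is also invertible over their relatively compact complement, because $\det K_0=1$.
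\end{proof}

For $\eta>0$, define a map to the upper half-space by
\[
D_{t,\eta}(p)=K_t(p)\cdot(0,\eta e^{z(p)}).
\]
It is $\rho_t$-equivariant by \eqref{eqn:K}, since $\Delta(s)\cdot(0,H)=(0,|s|H)$.

\begin{prop}\label{prop:metric}
There is an $\eta_0$ such that, for all small $t>0$ and all $\eta\in[\eta_0,t^{-1/2}]$, the map $D_{t,\eta}$ is the developing map of a hyperbolic metric on $N$. Each of these metrics is bi-Lipschitz to the Sol metric.
\end{prop}

\begin{proof}
Put $\omega=K_t^{-1}dK_t$ and $H=\eta e^z$. Differentiating $K_t\diag(H,H^{-1})K_t^*$ shows that the hyperbolic metric pulls back to
\begin{equation}\label{eqn:pullback}
\bigl(dz+\re(\omega_{11}-\omega_{22})\bigr)^2+\bigl|H^{-1}\omega_{12}+H\,\overline{\omega_{21}}\bigr|^2 .
\end{equation}
We claim that, uniformly on $\tilde N$ in the Sol norm,
\begin{equation}\label{eqn:estimates}
\begin{gathered}
\re(\omega_{11}-\omega_{22})=O(t),\\
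e^{-z}\omega_{12}=e^{-z}dx+O(t),\qquad e^z\omega_{21}=\kappa\bigl(e^zdy+O(t)\bigr).
\end{gathered}
\end{equation}
The error terms are $\Gamma$-invariant up to sign, and on compact sets the estimates follow from $K_t\equiv B(x,y)$. It remains to consider $\tilde U_j$, where direct computation gives
\begin{align*}
(1-\kappa\hat x\hat y)\,\omega_{12}&=dx+\kappa\hat x\,d\ell,\\
(1-\kappa\hat x\hat y)\,\omega_{21}&=\kappa(dy-\kappa\hat y\,d\ell),\\
(1-\kappa\hat x\hat y)(\omega_{11}-\omega_{22})&=\kappa(\hat y\,dx-\hat x\,dy)+\kappa(1+\kappa\hat x\hat y)\,d\ell.
\end{align*}
Here $|e^{-z}\hat x|\le r$, $|e^z\hat y|\le r$ and $d\ell=O(1/r)$. Also $\re(\kappa\,d\ell)=\re(\kappa\nu_j)\,dz$, since $\kappa$ is imaginary. This proves \eqref{eqn:estimates}.

For $\eta\le t^{-1/2}$ we have $\eta^2t^2\le t\le\eta^{-2}$. Substitute \eqref{eqn:estimates} in \eqref{eqn:pullback}, use $\bar\kappa=it$, and separate real and imaginary parts. The pullback becomes
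\begin{equation}\label{eqn:metric}
(dz+\epsilon_1)^2+\eta^{-2}(e^{-z}dx+\epsilon_2)^2+\eta^2t^2(e^zdy+\epsilon_3)^2,
\end{equation}
where the $\epsilon_k$ are real $1$-forms of Sol norm $O(\eta^{-2})$, uniformly in $t$. Choose $\eta_0$ so that these norms are at most $1/2$ for $\eta\ge\eta_0$. The three forms in parentheses are then uniformly independent.
\end{proof}

\section{Behavior near the singular locus}\label{sec:locus}

Fix a small $t>0$, and let $\eta\in[\eta_0,t^{-1/2}]$. On $\tilde U_j$, let $(R,\Theta,Z)$ be the cylindrical coordinates of $P_j^{-1}D_{t,\eta}$. Reading off the upper right entry of the Hermitian matrix, normalized to have determinant $1$, gives
\begin{equation}\label{eqn:cyl}
e^{i\Theta}\sinh R=e^{i\im(\kappa\ell)}\,
\frac{r\,(\eta^{-1}\cos\vartheta+i\eta t\sin\vartheta)}{|1-\kappa\hat x\hat y|}.
\end{equation}
In particular there is a constant $C$, depending on $t$ but not on $\eta$, with
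\begin{equation}\label{eqn:radius}
C^{-1}r\le R\le Cr.
\end{equation}

\begin{lem}\label{lem:cone}
The metric defined by $D_{t,\eta}$ completes to a hyperbolic cone structure on $M_\phi$, with cone angles $\theta_j-2c_jt$ along $\Sigma$.
\end{lem}

\begin{proof}
The completion is $M_\phi$, because the metric is bi-Lipschitz to the Sol metric. The stabilizer of $\tilde U_j$ acts on $(\Theta,Z)$ by translations. The meridian fixes $Z$, and by \eqref{eqn:cyl} it adds $\theta_j+\im(2\kappa c_j)=\theta_j-2c_jt$ to $\Theta$. A longitude $\gamma$ adds $\log|\chi(\gamma)|+O(t)\ne0$ to $Z$. We thus get a local isometry from the tube in $N$ to a model tube of angle $\theta_j-2c_jt$, and it is an isomorphism on fundamental groups.

Let $U'$ be the preimage of $\{R<r_0/C\}$. By \eqref{eqn:radius}, the map $U'\to\{R<r_0/C\}$ is proper, hence a covering. Every component of $U'$ surjects, and therefore meets $\{r<r_0/C^2\}$. This set is connected, lies in $U'$, and carries the fundamental group of the tube. So the covering has one sheet and is an isometry.
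\end{proof}

\begin{lem}\label{lem:isotopy}
Up to isotopy, the structure defined by $D_{t,\eta}$ does not depend on $\eta$.
\end{lem}

\begin{proof}
All the maps $D_{t,\eta}$ have holonomy $\rho_t$, so $-(dD_{t,\eta})^{-1}\partial_\eta D_{t,\eta}$ descends to a vector field on $N$, depending on the time $\eta$. Along a lifted trajectory $p(\eta)$, the point $D_{t,\eta}(p(\eta))$ is constant. While the trajectory is in a tube, $R$ is therefore constant, and by \eqref{eqn:radius} the radius $r$ changes by a factor of at most $C^2$. So each trajectory stays in a compact subset of $N$. The flow is then an isotopy $\psi_\eta$ of $N$, defined on the whole interval $[\eta_0,t^{-1/2}]$, with $D_{t,\eta}\circ\tilde\psi_\eta=D_{t,\eta_0}$. Being an isometry, $\psi_\eta$ extends to the completions.
\end{proof}

It remains to take the two limits.

\begin{thm}\label{thm:main}
Suppose that the invariant foliations of $\phi$ are orientable and that $1$ is not an eigenvalue of $\phi^*:H^1(\bar S)\to H^1(\bar S)$. Choose positive weights $c_j$ for the points $\sigma_j$, constant on $\phi$-orbits and with sum $A$, for instance $c_j=A/n$. Then $M_\phi$ has a family of hyperbolic cone structures, defined for small $t>0$ and smooth off $\Sigma$, with the decreasing cone angles $\theta_j-2c_jt$ along $\Sigma$. As $t\to0$ they degenerate to a transversely hyperbolic foliation, and after rescaling they converge, as projective structures, to the singular Sol structure.
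\end{thm}

\begin{proof}
By Proposition \ref{prop:metric} and Lemma \ref{lem:cone}, the maps $D_{t,\eta_0}$ define cone structures with the stated angles. As $t\to0$ we have $\rho_t\to\rho_0$ and
\[
D_{t,\eta_0}\longrightarrow D_{0,\eta_0}=(x,\eta_0e^z).
\]
This is a submersion onto the hyperbolic plane $\R\times\R_{>0}$. It defines the transversely hyperbolic foliation whose leaves are the $y$-lines of the Sol structure.

Now put $\varepsilon=\sqrt t$. By Lemma \ref{lem:isotopy}, the same cone structures have the developing maps $\Delta(\varepsilon)\cdot D_{t,1/\varepsilon}=K'\cdot(0,e^z)$, where
\[
K'=\Delta(\varepsilon)K_t\Delta(\varepsilon)^{-1}
=\begin{bmatrix}1&\varepsilon x\\-i\varepsilon y&1\end{bmatrix}+O(\varepsilon^2).
\]
The error is $\varepsilon^2$ times a smooth function of $(\varepsilon,p)$. Multiplying out $K'\diag(e^z,e^{-z})K'^*$, we find the homogeneous coordinates
\[
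(\cosh z,\ \sinh z,\ \varepsilon e^{-z}x,\ \varepsilon e^zy)+O(\varepsilon^2).
\]
After rescaling by $\diag(1,1,\varepsilon^{-1},\varepsilon^{-1})$, these maps converge to $D_\Sol$. The rescaled holonomies converge as well, since a projective transformation is determined continuously by its effect on five points in general position.
\end{proof}

\section{Discussion}\label{sec:discussion}

The construction also controls the metric up to the singular locus. Taking $\eta=t^{-1/2}$ in \eqref{eqn:metric} shows that the cone metric agrees with
\[
dz^2+t\,(e^{-2z}dx^2+e^{2z}dy^2)
\]
up to a factor $1+O(\sqrt t)$ on all of $N$. So the manifolds collapse to a circle, and rescaling the fibers recovers Sol, as in \cite{hps} for torus bundles.

Kozai asks in \cite{kozai} whether the deformation exists without his hypotheses. He points out that passing to the orientation cover of the foliations may introduce new eigenvalues. In our proof the hypothesis on the eigenvalue $1$ concerns only the coordinate $h$, which is unaffected by changing the signs of $x$ and $y$. This gives the following extension, which applies in particular to every pseudo-Anosov map of a punctured sphere.

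\begin{thm}
Theorem \ref{thm:main} holds without the assumption that the foliations are orientable.
\end{thm}

\begin{proof}
In the nonorientable case $\theta_j\in\pi\Z$, $\chi(F)=\{\pm1\}$ and $\chi\circ f=\chi$. Put $\mu=\chi(\tau)$. In \eqref{eqn:ansatz}, multiply $G(x_i,y_i,h_i)$ and $G(0,0,c_j)$ on the right by $\Delta(\chi(\gamma_i))$ and $\Delta(\chi(\delta_j))$ respectively. Give $G(x,y,h)\Delta(\pm1)$ the coordinates $(x,y,h)$. At $\kappa=0$, products are now computed in the extension $\mathcal H$ of the group \eqref{eqn:heis} by the involution $(x,y,h)\mapsto(-x,-y,h)$. Hence \eqref{eqn:actions}--\eqref{eqn:limit} still hold, with the same $\phi^*$ but with a new linear map $L$ and a new bilinear form.

We only need to check Lemma \ref{lem:linear} for these. The rest of the proof of Theorem \ref{thm:reps} then applies, with an extra diagonal factor $\Delta(\chi(\delta_j))$ in (ii), and Sections \ref{sec:structures} and \ref{sec:locus} apply as written.

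A vector $\bx$ now describes an affine action of $F$ on $\C$ with linear part $\chi$, together with a fixed point $x_{2g+j}$ of each $\delta_j$. The map $L$ precomposes the action with $f$ and replaces $x_{2g+j}$ by $u_j\cdot x_{2g+k_j}$. So $L\ba=\mu\ba$ and $L\bb=\mu^{-1}\bb$ as before.

The translation part of $w$ is an $L$-invariant linear function of $\bx$. Where it vanishes, $\bx$ defines an equivariant function on the set of lifted tubes. Its differences along arcs define a class in $H^1(\hat S,\hat\sigma;\C)$, where $(\hat S,\hat\sigma)$ is the branched double cover that orients the foliations. This class is zero only if the function is constant, and then $L\bx=\bx$. Moreover $L$ corresponds to the action of the pseudo-Anosov lift $\hat\phi$ determined by $\tau$. So the multiplicity of $\mu^{\pm1}$ for $L$ is at most its multiplicity on $H^1(\hat S,\hat\sigma;\C)$. The points $\hat\sigma$ contribute only roots of unity, so this multiplicity is one by the mixing argument of Lemma \ref{lem:linear}.

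Finally, since $\sum c_j=A$, there is a $1$-form $\xi$ on $\bar S\setminus\sigma$ with $d\xi=-dx\wedge dy$ whose integrals over small positive circles around $\sigma_j$ tend to $c_j$. Solve $dh+y\,dx=\xi$ on the universal cover. The form $dh+y\,dx$ on the Heisenberg group is $\mathcal H$-invariant, so the map $(x,y,h)$ is equivariant under a homomorphism $\pi_1(\bar S\setminus\sigma)\to\mathcal H$. Integrating over small circles in centered coordinates shows that $\delta_j$ acts as the conjugate by $(a_j,b_j,0)$ of the element with coordinates $(0,0,c_j)$ and sign $\chi(\delta_j)$. This homomorphism is thus the one attached at $\kappa=0$ to some $v=(\ba,\bb,\bh)$. It kills $w$, so $W_0(v)=0$, that is, $\langle\ba,\bb\rangle=A$.
\end{proof}

\end{document}
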